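\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oRe}{\operatorname{Re}}

\title[Stability of solitary waves for Euler-Poisson system]{Linear stability of solitary waves of arbitrary amplitude for the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pressureless Euler-Poisson system for ions has a branch of solitary waves which starts at the Korteweg-de Vries (KdV) limit and ends at a wave of infinite peak density. The small waves are known to be spectrally stable, and numerical computations have suggested that the large ones are not. We prove that every wave on the branch is spectrally stable, and that it is linearly asymptotically stable in exponentially weighted spaces. The proof uses a Darboux-type transformation which removes both neutral modes at once, followed by two virial estimates. Spectral stability persists, at any fixed Mach number, for the isothermal system with small ion temperature.
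\end{abstract}

\section{Introduction}
This paper concerns the solitary waves of the Euler-Poisson system
\begin{equation}\tag{EP}\label{EP}
\left\{
\begin{array}{l}
\partial_t n+\partial_x(nu)=0,\\
\partial_t u+u\partial_x u+\sigma\,\partial_x n/n=-\partial_x\phi,\\
\partial_x^2\phi=e^\phi-n,
\end{array}\right.
\end{equation}
where $x\in\R$ and $(n,u,\phi)\to(1,0,0)$ as $|x|\to\infty$. The constant $\sigma\geq0$ vanishes in the \emph{pressureless} model and is positive in the \emph{isothermal} one.

Let $\zeta_0\approx1.585$ be the positive root of $z^2+1=\exp(z^2/2)$. For $\sigma=0$, a smooth solitary wave $(n_c,u_c,\phi_c)(x-ct)$ exists exactly when
\begin{equation}\label{range}
1<c<\zeta_0
\end{equation}
(see \cite{Sag,BK1}). It is close to a KdV soliton when $c$ is near $1$, and its peak density tends to infinity as $c\to\zeta_0$.

We prove that the wave is linearly stable for \emph{every} $c$ in \eqref{range}. Haragus and Scheel \cite{HS} proved spectral stability for $c$ near $1$, and presented numerical evidence that the waves become unstable before $c$ reaches $\zeta_0$. Our result shows that this loss of stability does not take place.

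\subsection{Physicality of the model}
In \eqref{EP}, $n$ and $u$ are the density and velocity of the ions, $\phi$ is the electric potential, and $e^\phi$ is the density of the Boltzmann electrons. The parameter $\sigma$ is the ratio of the ion temperature to the electron temperature. Unless $\sigma$ is small, ion-acoustic waves are strongly Landau damped, an effect that \eqref{EP} leaves out (see \cite{Ch}). Thus $\sigma=0$ and $\sigma\ll1$ are the cases of main physical interest. For $\sigma=0$ the speed $c$ is the Mach number.

\subsection{Main results}
We take the wave to be even, and from now on $x$ is the coordinate moving with it. The linearized system is
\begin{equation}\label{lin}
\left\{
\begin{array}{l}
\partial_t\dot n+\partial_x\big((u_c-c)\dot n+n_c\dot u\big)=0,\\
\partial_t\dot u+\partial_x\big((u_c-c)\dot u+\sigma\dot n/n_c+\dot\phi\big)=0,\\
-\partial_x^2\dot\phi+e^{\phi_c}\dot\phi=\dot n.
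\end{array}\right.
\end{equation}
Solving the last equation for $\dot\phi$, we write it as $\partial_t(\dot n,\dot u)=\cL(\dot n,\dot u)$. Let $H^s_\beta$ be the space with norm $\|e^{\beta x}\cdot\|_{H^s}$, and $L^2_\beta=H^0_\beta$. For $\sigma=0$ we consider $\cL$ on
\[
X_\beta:=L^2_\beta\times H^1_\beta,\quad\text{with domain } H^1_\beta\times H^2_\beta .
\]
Translations and changes of speed give the neutral modes
\begin{equation}\label{modes}
\cL\,\partial_x(n_c,u_c)=0,\qquad \cL\,\partial_c(n_c,u_c)=-\partial_x(n_c,u_c).
\end{equation}

\begin{theorem}\label{Thm1}
Let $\sigma=0$ and $1<c<\zeta_0$. Then the spectrum of $\cL$ on $X_0=L^2\times H^1$ is the imaginary axis.
\end{theorem}

\begin{theorem}\label{Thm2}
Let $\sigma=0$, $1<c<\zeta_0$ and $0<\beta<\sqrt{1-c^{-2}}$. Then $0$ is the only point of the spectrum of $\cL$ on $X_\beta$ in $\{\oRe\lambda\geq0\}$. It is an isolated eigenvalue of algebraic multiplicity two. If $\mathcal P_0$ is the associated spectral projection, there are $C,\nu>0$ such that
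\begin{equation}\label{decay}
\|e^{t\cL}(I-\mathcal P_0)\|_{X_\beta\to X_\beta}\leq Ce^{-\nu t}\quad\text{for all } t\geq0.
\end{equation}
\end{theorem}

Our third result gives stable isothermal waves of arbitrarily large peak density.

\begin{theorem}\label{Thm3}
For each compact set $J\subset(1,\zeta_0)$ there is $\sigma_J>0$ with the following property. If $0<\sigma<\sigma_J$ and $c\in J$, then $\cL$, on $L^2\times L^2$, has no eigenvalue with $\oRe\lambda\neq0$.
\end{theorem}

These are linear statements. We do not prove nonlinear stability, and we do not treat the whole isothermal branch for a fixed $\sigma>0$.

The Hessian of the energy-momentum functional has infinitely many directions of each sign, so the usual index counts give no bound on the number of unstable eigenvalues. A direct virial argument is obstructed by the modes \eqref{modes}. We proceed as follows.

First we pass to the displacements of the ions and electrons, as functions of the time $\tau$ along an ion path. Next we divide by the translation mode and go over to a dual potential $k$. This removes both modes \eqref{modes}. With $'=\partial_\tau$ and $D=\lambda+\partial_\tau$, the eigenvalue problem becomes
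\begin{equation}\label{T}
\left\{
\begin{array}{l}
H'=D(fP+hQ),\\
H=D(gP')+sQ-hP,
\end{array}\right.
\qquad P=Dk,\quad Q=k',
\end{equation}
where $g,f,h,s$ are explicit functions of the profile, given in \eqref{coef}. These functions stay in a moderate range along the whole branch, although $n_c$ does not.

Set $\mu_0:=\sqrt{c^2-1}$. Let $\cW$ be the class of smooth functions which, together with each derivative, are $O(e^{\gamma\tau})$ on $\R$ for every $\gamma\in(0,\mu_0)$. The core of the paper is the following statement, in which $\lambda=0$ is allowed.

\begin{proposition}\label{Prop1}
Let $1<c<\zeta_0$ and $\oRe\lambda\geq0$. If $k\in\cW$ solves \eqref{T}, then $k=0$.
\end{proposition}

We prove it by one virial identity for $c^2\geq7/5$ and by another for $c^2\leq7/5$. Both hold in the whole closed right half-plane. All numerical constants can be checked by hand.

\subsection{Motivation and related results}
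The pressureless waves were found by Sagdeev \cite{Sag}, and the isothermal ones were studied in \cite{Cor}. Bae and Kwon \cite{BK1} justified the KdV approximation for both families. The singular waves at the end of the branch are described in \cite{BMW}.

The stability theorems known to us all require small amplitude. They are the result of \cite{HS} for $\sigma=0$ and, for $\sigma>0$, the linear asymptotic stability of Bae and Kwon \cite{BK2}, the conditional nonlinear stability of Bae, Cuccagna and Maeda \cite{BCM}, and the transverse stability of Rousset and Sun \cite{RS}. The Evans function arguments of \cite{HS,BK2} rest on convergence to the Evans function of KdV. For large waves, \cite{BK2} gives a sufficient condition for instability and examines it numerically.

Stability of the small waves does not by itself suggest stability of the large ones, since oscillatory instabilities do occur in other bidirectional models \cite{PSW}. We have not repeated the computation of \cite{HS}, and we cannot say what caused the instability observed there.

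The weighted spaces and the form of Theorem \ref{Thm2} follow Pego and Weinstein \cite{PW}. The idea of removing neutral modes before applying a virial identity comes from the work of Martel and Merle on generalized KdV equations \cite{Ma,MM}, and from the use of Darboux transformations by Kowalczyk, Martel and Mu\~noz \cite{KMM}. The transformation leading to \eqref{T} and the two estimates for it appear to be new.

Section 2 derives \eqref{T}, and Section 3 estimates its coefficients. Proposition \ref{Prop1} is proved in Section 4, and the theorems in Section 5. Some algebra is deferred to the Appendix. We write
\[
m:=c^2,\qquad \delta:=1-1/m .
\]
Since $e^{1.26}>3.52$, we have $m<2.52$. We take $\sigma=0$ except in Lemma \ref{LemDisp} and Section 5.3.

\section{Reduction to the transformed equation}
\subsection{The profile along an ion path}
Put
\[
U:=u_c/c,\qquad v:=1-U=1/n_c,\qquad \rho:=e^{\phi_c},
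\]
and write $\phi$ for $\phi_c$. Then $0<U<1$ and $\phi=mU(2-U)/2$. Define $\tau$ by $dx/d\tau=-cv$, with $\tau=0$ at $x=0$. The function $x+c\tau$ is bounded, so the weight $e^{\beta x}$ is equivalent to $e^{-\gamma\tau}$ with $\gamma=c\beta$. The range of $\beta$ in Theorem \ref{Thm2} corresponds to $0<\gamma<\mu_0$. The traveling wave equations give
\begin{equation}\label{profile}
U''=\rho v-1,\qquad (U')^2=2(\rho-1)/m-2U .
\end{equation}
In particular, $U$ and $\eta_0:=1-1/\rho$ are comparable to $e^{-\mu_0|\tau|}$, and
\[
\mu:=U'/U
\]
is bounded together with all its derivatives.

\subsection{Behavior at infinity}
The equation $\cL F=\lambda F$ is a first-order system $Y'=\mathbb A(\tau,\lambda)Y$ for $Y=(\dot n,\dot u,\dot\phi,\partial_x\dot\phi)$. The matrix $\mathbb A$ converges exponentially to the same limit $\mathbb A_\infty$ at both ends, at the rate $\mu_0$ when $\sigma=0$. The eigenvalues $\kappa$ of $\mathbb A_\infty$ are the roots of
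\begin{equation}\label{disp}
(\lambda+\kappa)^2=\kappa^2\,\Gamma(-\kappa^2)^2,\qquad \Gamma(\omega):=\Big(\frac\sigma m+\frac1{m+\omega}\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{LemDisp}
Let $\sigma\geq0$. If \eqref{disp} holds and $\gamma:=\oRe\kappa\in[0,c)$, then
\[
\oRe\lambda\leq-\gamma\big(1-\Gamma(-\gamma^2)\big).
\]
For $\sigma=0$, the right-hand side is negative when $0<\gamma<\mu_0$.
\end{lemma}
\begin{proof}
The function $\Gamma$ is analytic off $(-\infty,-m]$ and maps the upper half-plane to the lower one. It therefore has a Stieltjes representation
$\Gamma(\omega)=\sqrt{\sigma/m}+\int_c^\infty(T^2+\omega)^{-1}d\varrho(T)$ with a positive measure $\varrho$. For $T>\gamma$,
\[
\Big|\oRe\frac{\kappa}{T^2-\kappa^2}\Big|=\frac{\gamma\,\big|T^2-|\kappa|^2\big|}{|T^2-\kappa^2|^2}\leq\frac{\gamma}{T^2-\gamma^2}.
\]
Hence $|\oRe(\kappa\Gamma(-\kappa^2))|\leq\gamma\Gamma(-\gamma^2)$, and the claim follows.
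\end{proof}

\begin{lemma}\label{LemW}
Let $F$ be a generalized eigenfunction of $\cL$ in $X_\beta$, with $0<c\beta<\mu_0$ and $\oRe\lambda\geq0$, or an eigenfunction in $X_0$ with $\oRe\lambda>0$. Then the components of the corresponding $Y$ belong to $\cW$.
\end{lemma}
\begin{proof}
We argue by induction along the Jordan chain. We have $Y=O(e^{c\beta\tau})$ and
\[
Y'-\mathbb A_\infty Y=(\mathbb A-\mathbb A_\infty)Y+G,
\]
where $G$ is zero or has components in $\cW$. The right-hand side is $O(e^{\gamma\tau})$ for every $\gamma\in(0,\mu_0)$. By Lemma \ref{LemDisp}, $\mathbb A_\infty$ has no eigenvalue with $0<\oRe\kappa<\mu_0$, and none with $\oRe\kappa=0$ if $\oRe\lambda>0$. So one and the same Green's function inverts $\partial_\tau-\mathbb A_\infty$ for all the weights involved, and $Y=O(e^{\gamma\tau})$ for all $\gamma\in(0,\mu_0)$. The equation gives the bounds on the derivatives.
\end{proof}

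\subsection{Displacements}
Consider a solution of \eqref{lin} of the form $e^{\lambda t}$ times a polynomial in $t$ with coefficients in $\cW$. Put $D=\partial_t+\partial_\tau$; for an eigenfunction this is $\lambda+\partial_\tau$. Define the ion and electron displacements $\xi$ and $\eta$ by
\[
n_c\xi=\int_x^\infty\dot n\,dx,\qquad \rho\eta=n_c\xi-\partial_x\dot\phi .
\]
Their coefficients are again in $\cW$. As shown in the Appendix,
\begin{equation}\label{L}
\dot u=D\xi-\xi\,\partial_xu_c,\qquad D^2\xi=\rho(\eta-\xi)=(\eta'/b)',\qquad b:=mv/\rho .
\end{equation}
Thus $\xi$ determines $(\dot n,\dot u)$. The last two equalities have the stationary solutions $(\xi,\eta)=(1,1)$ and $(U,\eta_0)$; note that $\eta_0'=bU'$. The second of these is the translation mode $-\partial_x(n_c,u_c)$.

\subsection{The Darboux transformation}
Let
\[
\hat\xi:=\xi/U,\qquad\hat\eta:=\eta/\eta_0,\qquad W:=\eta_0\eta'/b-U'\eta,\qquad g:=U/(\rho-1).
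\]
By \eqref{L}, both $W'$ and $D(U^2D\hat\xi)=UD^2\xi-U''\xi$ are equal to $\rho(U\eta-\eta_0\xi)$. Hence
\begin{equation}\label{Doob}
D(U^2D\hat\xi)=W'=\frac{U^2}{g}(\hat\eta-\hat\xi),\qquad\hat\eta'=\frac{bW}{\eta_0^2}.
\end{equation}
Eliminating $\hat\eta$, we obtain
\begin{equation}\label{B}
U\hat\xi'=\cB(W/U),\qquad\cB F:=-(gF')'+fF,
\end{equation}
where $f=bU^2/\eta_0^2+g\mu^2-(g\mu)'$. For $(\xi,\eta)=(1,1)$ we have $U\hat\xi'=W/U=-\mu$. Therefore
\begin{equation}\label{Bmu}
\cB\mu=\mu .
\end{equation}

We now introduce the new unknown
\begin{equation}\label{k}
k:=\frac1U\int_{-\infty}^\tau U^2D\hat\xi\,d\tau .
\end{equation}
Integrating the first equality in \eqref{Doob} from $-\infty$ gives $D(Uk)=W$. Thus
\begin{equation}\label{krel}
(\partial_\tau+\mu)k=UD\hat\xi,\qquad(D+\mu)k=W/U,\qquad \partial_tk=W/U-UD\hat\xi .
\end{equation}
Observe that $W/U=(\eta_0/U)\eta'/b-\mu\eta$ and $UD\hat\xi=D\xi-\mu\xi$ have coefficients in $\cW$. So $\partial_tk$ has coefficients in $\cW$, although $k$ itself might not.

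The identity $D(\hat\xi')=(D\hat\xi)'$, together with \eqref{B} and \eqref{krel}, yields
\begin{equation}\label{fact}
(D-\mu)\,\cB\,(D+\mu)k=(\partial_\tau-\mu)(\partial_\tau+\mu)k .
\end{equation}
Expanding \eqref{fact} with the help of \eqref{Bmu} gives exactly \eqref{T} (see Appendix), with
\begin{equation}\label{coef}
g=\frac U{\rho-1},\qquad h=-g\mu',\qquad f=1-Uh_U,\qquad s=1-g\mu^2+(g\mu)' .
\end{equation}
Here the subscript $U$ denotes the derivative in $U$; by \eqref{id1} below, $g$ and $h$ are smooth functions of $U$. The formula for $f$ is \eqref{Bmu} written as $f\mu+h'=\mu$.

\section{Coefficients of the transformed equation}
Let
\[
\ell(\phi):=\frac1{e^\phi-1}-\frac1\phi+\frac12=\sum_{i\geq1}\frac{2\phi}{\phi^2+4\pi^2i^2},
\]
and let $\ell_1,\ell_2$ be its first two derivatives. We have $0<\phi<m/2<1.26$. In this range, termwise differentiation gives $-\phi/120\leq\ell_2\leq0$. Since $\ell(0)=0$ and $\ell_1(0)=1/12$,
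\begin{equation}\label{ell}
0.08\,\phi\leq\ell\leq\frac\phi{12},\qquad\frac1{12}-\frac{\phi^2}{240}\leq\ell_1\leq\frac1{12},\qquad0\leq\ell-\phi\ell_1\leq\frac{\phi^3}{360}.
\end{equation}
We use the auxiliary functions
\[
y:=g\mu^2,\quad z:=\phi/U=m(2-U)/2,\quad j:=Uh_U-h,\quad q:=f+2h-s,\quad r:=\delta-q .
\]
They satisfy the following identities (see Appendix):
\begin{gather}
y=1-\frac1z-2\ell,\qquad g=\frac1m-\frac{Uy}2,\qquad h=\frac U2-(2-U)\ell,\label{id1}\\
j=2\ell-2v\phi\ell_1,\qquad f=1-h-j,\qquad s=\frac1m+h-j+r,\label{id2}\\
r=\frac m4U^2y(2-y)+2(2-U)(\ell-\phi\ell_1).\label{id3}
\end{gather}

\begin{lemma}\label{LemAll}
For $1<c<\zeta_0$, the following hold:
\begin{enumerate}
\item $z\geq1$, $\;U\leq\frac{16}9\delta$ and $U^2y\leq\frac{15}{32}\delta^3$;
\item $1-\frac29m\delta^2\leq mg\leq1$;
\item $f\geq1-0.605\,U$ and $0.15\,U^2\leq j\leq0.21$;
\item $0\leq r\leq\frac{15}{64}m\delta^3+\frac1{90}\phi^3$;
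\item $s\geq1/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $y\geq0$, we have $z\geq1$. Moreover,
\[
\delta-y=\frac U{2z}+2\ell\geq U\Big(\frac1{2z}+0.16z\Big)\geq\frac9{16}U .
\]
Maximizing in $U$ gives (1) and $Uy\leq\frac49\delta^2$. Then (2) follows from \eqref{id1}, and (4) from \eqref{id3}.

For (3), note that
\begin{equation}\label{hU}
h_U=\tfrac12+\ell-m(2-U)v\ell_1\leq\tfrac12+\ell\leq0.605 .
\end{equation}
Also $j\leq2\ell\leq0.21$, and $j=2(\ell-\phi\ell_1)+2U\phi\ell_1\geq2U^2\ell_1\geq0.15\,U^2$.

Finally, $12\ell_1\geq0.92$ gives
\[
h-j=\frac U2-(4-U)\ell+2v\phi\ell_1\geq\frac U2-\frac{mU}{24}(2-U)(2.16+0.84U)\geq0,
\]
because $(2-U)(2.16+0.84U)\leq4.32$. With $r\geq0$, this proves (5).
\end{proof}

For the smaller waves we also need derivatives. Put
\[
\tilde s:=s-r=1/m+h-j=f+2h-\delta .
\]

\begin{lemma}\label{LemSmall}
If $m\leq7/5$, then
\begin{gather*}
0\leq h_U\leq\tfrac12,\qquad0\leq j_U\leq0.15,\qquad0\leq\tilde s_U\leq\tfrac38,\qquad|g_U|\leq\tfrac15,\\
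g\geq0.696,\qquad f\geq0.746,\qquad ms\leq1.284,\qquad1\leq s/g\leq1.32,\\
r\leq\delta^2/7,\qquad|U'|\leq0.7\sqrt{m\delta^3}.
\end{gather*}
\end{lemma}
\begin{proof}
We have $\delta\leq2/7$. Hence $U\leq0.508$, $\phi\leq0.379\,m\leq0.531$, $\ell_1\geq0.082$ and $mg\geq0.9746$. In \eqref{hU} we have $\ell\leq m(2-U)U/24\leq m(2-U)v\ell_1$. Thus $\frac12-\frac m6\leq h_U\leq\frac12$, and $f\geq1-U/2$. Next,
\[
j_U=Uh_{UU}=mU(4-3U)\ell_1-2m\phi v^2\ell_2 .
\]
Both terms are nonnegative. The first is at most $0.1468$. The second is at most $m(\phi v)^2/60\leq0.0029$, since $\phi v\leq m/4$. It follows that $\tilde s_U=h_U-j_U\geq0$, and
\[
\tilde s_U\leq\tfrac12+\ell-m\ell_1(2+U-2U^2)\leq\tfrac12+m(0.0316-0.082\cdot1.99)\leq\tfrac38 .
\]
By \eqref{id1},
\[
g_U=-\frac y2+\frac U{2z(2-U)}+mUv\ell_1\in\Big[-\frac17,\;0.1703+0.0292\Big].
\]
Lemma \ref{LemAll}(4) and $\phi\leq\frac{16}9m\delta$ give $r/\delta^2\leq0.094+0.037<1/7$. Then $ms\leq1+m(\frac38U+r)\leq1.284$, and the bounds on $s/g$ follow. Lastly, $(U')^2=U^2y/g\leq0.49\,m\delta^3$.
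\end{proof}

\section{Virial estimates - Proof of Proposition \ref{Prop1}}
Let $k\in\cW$ solve \eqref{T} with $\oRe\lambda\geq0$, and put
\[
w:=P'=DQ .
\]
If $0<\alpha<\mu_0$ and $\mathcal F$ is a quadratic expression in functions of $\cW$, then
\begin{equation}\label{vir}
\int_\R e^{-2\alpha\tau}(\mathcal F'-2\alpha\mathcal F)\,d\tau=0 .
\end{equation}
We shall deduce from \eqref{vir} that $Q=0$. Since $k\to0$ as $\tau\to-\infty$, this gives $k=0$.

\subsection{The case $c^2\geq7/5$}
Let $A:=\int_{-\infty}^\tau(fP+hQ)\,d\tau$ and $B:=gw-A$. These functions are in $\cW$, and $H=DA$. So \eqref{T} becomes the first-order system
\begin{equation}\label{first}
P'=w,\quad A'=fP+hQ,\qquad DQ=w,\quad DB=hP-sQ,\qquad gw=A+B .
\end{equation}
The spectral parameter acts only on the pair $(Q,B)$.

\begin{lemma}\label{LemCrit}
Suppose that there are constants $a\in(0,\delta)$ and $S>0$ such that, for all $\tau$,
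\begin{gather}
4a\,mg\,(S+s)>S^2,\label{ca}\\
f>a,\qquad4(f-a)(q-a)>(S-2+2a+2j)^2.\label{cb}
\end{gather}
Then $Q=0$.
\end{lemma}
\begin{proof}
Let $\alpha:=\sqrt{am}<\mu_0$ and $R:=2\alpha B/S$, and set
\[
\mathcal F:=\oRe(\bar PA)-\frac S{4\alpha}\big(|Q|^2+|R|^2\big).
\]
By \eqref{first},
\begin{align*}
\mathcal F'-2\alpha\mathcal F={}&\oRe\big[(\bar w-2\alpha\bar P)(gw-B)\big]+f|P|^2+h\oRe(\bar PQ)\\
&+\frac{S(\alpha+\oRe\lambda)}{2\alpha}\big(|Q|^2+|R|^2\big)-\frac S{2\alpha}\oRe(\bar Qw)-\oRe\big[\bar R(hP-sQ)\big].
\end{align*}
We drop the nonnegative term containing $\oRe\lambda$. In terms of $w_0:=w-\alpha P$ and $Q_\pm:=Q\pm R$, what remains splits into two independent forms:
\begin{align*}
\mathcal F'-2\alpha\mathcal F\geq{}&g|w_0|^2-\frac S{2\alpha}\oRe(\bar w_0Q_+)+\frac{S+s}4|Q_+|^2\\
&+(f-g\alpha^2)|P|^2-\frac{S-2h}2\oRe(\bar PQ_-)+\frac{S-s}4|Q_-|^2 .
\end{align*}
The first is positive definite by \eqref{ca}. For the second, $g\alpha^2\leq a$ by Lemma \ref{LemAll}(2). Moreover, $s=f+2h-q$ and $f+h=1-j$ give
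\[
4(f-a)(S-s)-(S-2h)^2=4(f-a)(q-a)-(S-2+2a+2j)^2 .
\]
So the second form is positive definite by \eqref{cb}. Now \eqref{vir} implies $Q_\pm=0$.
\end{proof}

We choose $a$ and $S$ according to the following table. The last four columns are lower bounds.
\[
\begin{array}{c|cc|cccc}
m&a&S&mg&s&f&q\\ \hline
{[7/5,\,3/2]}&0.225&1.3&0.96&2/3&0.64&0.27\\
{[3/2,\,9/5]}&0.25&1.3&0.92&5/9&0.52&0.30\\
{[9/5,\,2.52)}&0.25&1&0.79&0.39&1-0.605\,U&0.37
\end{array}
\]
On an interval with endpoints $m_1<m_2$, the bounds for $mg$, $s$ and $f$ come from Lemma \ref{LemAll} with $m=m_2$. For $q$ we use
\[
q\geq\delta-\tfrac{15}{64}m_2\delta^3-m_2^3/720 .
\]
The right-hand side increases with $\delta$, and we evaluate it at $\delta=1-1/m_1$.

In each row $a<\delta$ and $f>a$. The left-hand side of \eqref{ca} is at least $1.699$, $1.707$ and $1.09$ respectively, so \eqref{ca} holds. For \eqref{cb}, recall that $0\leq j\leq0.21$. In the first row,
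\[
4\cdot0.415\cdot0.045>0.25^2\geq(2j-0.25)^2 .
\]
In the second row,
\[
4\cdot0.27\cdot0.05>0.22^2\geq(2j-0.2)^2 .
\]
In the third row, $(0.5-2j)^2\leq(0.5-0.3\,U^2)^2\leq0.25-0.21\,U^2$, and
\[
0.48\,(0.75-0.605\,U)-(0.25-0.21\,U^2)=0.11-0.2904\,U+0.21\,U^2>0,
\]
since the discriminant is negative. This proves Proposition \ref{Prop1} for $m\geq7/5$.

\subsection{The case $c^2\leq7/5$}
Conditions \eqref{ca}--\eqref{cb} cannot be met when $c$ is close to $1$. Here we use the energy flux of \eqref{T} instead. Put
\[
e:=Q-P,\qquad N:=DP,\qquad Z:=H-(\tilde s-h)P .
\]
Since $D(gw)=gN'+g'w$ and $\tilde s=f+2h-\delta$, the system \eqref{T} reads
\begin{equation}\label{NZ}
gN'=Z-\tilde se-g'w-rQ,\qquad Z'=fN-(f-\delta)w+h'e .
\end{equation}
Define the energy density and its flux by
\begin{align*}
\mathcal E&:=g|w|^2+f|P|^2+\tilde s|Q|^2\geq0,\\
\mathcal S&:=\mathcal E-2\oRe(\bar PH)=g|w|^2+\delta|P|^2+\tilde s|e|^2-2\oRe\big[\bar P(Z-\tilde se)\big].
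\end{align*}
Using \eqref{T} and $DQ=w$, we find
\[
\mathcal S'+2(\oRe\lambda)\mathcal E=-g'|w|^2-2r\oRe(\bar wQ)-f'|P|^2-2h'\oRe(\bar PQ)+\tilde s'|Q|^2 .
\]
As $\tilde s'=f'+2h'=h'-j'$, the right-hand side equals $-\mathcal R$, where
\[
\mathcal R:=g'|w|^2+2r\oRe(\bar wQ)+2j'\oRe(\bar Pe)-\tilde s'|e|^2 .
\]
Let
\[
\alpha:=m\sqrt\delta/4<\mu_0,\qquad\chi:=7/4,\qquad\mathcal G:=2g\oRe(\bar PN)+\chi\oRe(\bar NZ).
\]
Applying \eqref{vir} to $\mathcal S$ and to $\mathcal G$, we obtain
\begin{equation}\label{Qneg}
\int_\R e^{-2\alpha\tau}\mathcal Q\,d\tau\leq0,\qquad\mathcal Q:=\mathcal S+\frac{\mathcal R}{2\alpha}+\mathcal G'-2\alpha\mathcal G .
\end{equation}
By \eqref{NZ}, with $\Theta:=se+rP+g'w+2\alpha gN$,
\begin{align*}
\mathcal Q={}&\Big(g+\frac{g'}{2\alpha}\Big)|w|^2+\delta|P|^2+\Big(\tilde s-\frac{\tilde s'}{2\alpha}\Big)|e|^2+\chi f|N|^2+\frac\chi g\oRe\big[\bar Z(Z-\Theta)\big]\\
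&+\oRe\Big[\big(2g-\chi(f-\delta)\big)\bar wN+(2g'-4\alpha g)\bar PN+\chi h'\bar eN\Big]\\
&+\oRe\Big[\frac{j'}\alpha\bar Pe+\frac r\alpha\bar w(P+e)-2\bar P\big(g'w+rP+re\big)\Big].
\end{align*}
The term containing $Z$ is at least $-\chi|\Theta|^2/(4g)$. Thus $\mathcal Q$ is bounded below by a quadratic form in
\[
(x_1,x_2,x_3,x_4):=\big(|w|,\ \sqrt\delta\,|P|,\ |e|,\ |N|\big).
\]

We estimate its coefficients by Lemma \ref{LemSmall}, using $g'=g_UU'$ and similarly for $h$, $j$ and $\tilde s$. For $\delta\leq2/7$ we have $\alpha\leq0.1871$ and
\begin{gather*}
|U'|\leq0.127,\quad\frac{|U'|}{\sqrt\delta}\leq0.237,\quad\frac{|U'|}\alpha\leq0.677,\quad\frac{|U'|}{\alpha\sqrt\delta}\leq1.266,\\
r\leq0.0117,\quad\frac r{\sqrt\delta}\leq0.0219,\quad\frac r\delta\leq0.0409,\quad\frac r\alpha\leq0.0624,\quad\frac r{\alpha\sqrt\delta}\leq0.117 .
\end{gather*}
Since $1\leq s/g\leq1.32$, we have $s-\chi s^2/(4g)\geq0.5577\,g\geq0.388$. Since $f-\delta=1/m-Uh_U$,
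\[
0\leq2g-\chi(f-\delta)\leq\tfrac14(1-\delta)+\tfrac78U\leq0.624 .
\]
The diagonal coefficients are therefore at least
\begin{align*}
x_1^2:&\quad g-\frac{|g'|}{2\alpha}-\frac{\chi|g'|^2}{4g}\geq0.6,&
x_2^2:&\quad1-\frac{2r}\delta-\frac{\chi r^2}{4g\delta}\geq0.9,\\
x_3^2:&\quad s-\frac{\chi s^2}{4g}-r-\frac{|\tilde s'|}{2\alpha}\geq0.24,&
x_4^2:&\quad\chi(f-\alpha^2g)\geq1.25 .
\end{align*}
The mixed coefficients are at most, in absolute value,
\begin{align*}
x_1x_2:&\quad\frac1{\sqrt\delta}\Big(2|g'|+\frac r\alpha+\frac{\chi r|g'|}{2g}\Big)\leq0.22,&
x_1x_3:&\quad\frac r\alpha+\frac{\chi s|g'|}{2g}\leq0.1,\\
x_1x_4:&\quad0.624+\chi\alpha|g'|\leq0.64,&
x_2x_3:&\quad\frac1{\sqrt\delta}\Big(\frac{|j'|}\alpha+2r+\frac{\chi sr}{2g}\Big)\leq0.26,\\
x_2x_4:&\quad\frac1{\sqrt\delta}\big(4\alpha g+2|g'|+\chi\alpha r\big)\leq1.12,&
x_3x_4:&\quad\chi\big(|h'|+\alpha s\big)\leq0.42 .
\end{align*}
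Hence $\mathcal Q\geq\sum_{i,l}M_{il}x_ix_l$, where
\[
M=\begin{pmatrix}
0.6&-0.11&-0.05&-0.32\\
-0.11&0.9&-0.13&-0.56\\
-0.05&-0.13&0.24&-0.21\\
-0.32&-0.56&-0.21&1.25
\end{pmatrix},\qquad
M\begin{pmatrix}9\\10\\17\\10\end{pmatrix}=\begin{pmatrix}0.25\\0.2\\0.23\\0.45\end{pmatrix}.
\]
A symmetric matrix with nonpositive off-diagonal entries which maps a positive vector to a positive vector is positive definite. So \eqref{Qneg} forces $P=e=0$, and thus $Q=0$. The proof of Proposition \ref{Prop1} is complete. \qed

\section{Linear stability of solitary waves}
\subsection{Eigenvalues}
\begin{proposition}\label{Prop2}
The operator $\cL$ has no eigenvalue with $\oRe\lambda>0$ on $X_0$. On $X_\beta$, with $0<c\beta<\mu_0$, its only eigenvalue with $\oRe\lambda\geq0$ is $0$, and the generalized kernel is spanned by the two modes in \eqref{modes}.
\end{proposition}
\begin{proof}
By Lemma \ref{LemW}, the reduction of Section 2 applies in all these cases.

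\textit{Step 1}: Let $\lambda\neq0$ be such an eigenvalue. By \eqref{krel}, $\lambda k\in\cW$. So $k=0$ by Proposition \ref{Prop1}. Then \eqref{krel} gives $D\hat\xi=0$ and $W=0$, and \eqref{B} gives $\hat\xi'=0$. Hence $\lambda\hat\xi=0$, and the eigenfunction vanishes, a contradiction.

\textit{Step 2}: For $\lambda=0$ the roots of \eqref{disp} are $0,0,\pm\mu_0$. So the solutions that decay exponentially as $\tau\to-\infty$ form a line, and the kernel is spanned by $\partial_x(n_c,u_c)$. The function $\partial_c(n_c,u_c)$ is $O((1+|\tau|)e^{-\mu_0|\tau|})$ together with its derivatives, so it belongs to the domain of $\cL$.

\textit{Step 3}: Suppose that $0$ has a Jordan chain of length three. Then \eqref{lin} has a solution which is quadratic in $t$ and whose leading coefficient is the translation mode. For this solution,
\[
\hat\xi=\hat\xi_2+t\hat\xi_1+t^2/2,\qquad D\hat\xi=\hat\xi_1+\hat\xi_2'+t(1+\hat\xi_1') .
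\]
Hence $k=k_2+tk_1$, and $k_1=\partial_tk\in\cW$ by \eqref{krel}. The coefficient of $t$ in \eqref{T} shows that $k_1$ solves \eqref{T} with $\lambda=0$. So $k_1=0$ by Proposition \ref{Prop1}.

Now take the coefficient of $t$ in the first two equalities of \eqref{krel}. The first gives $1+\hat\xi_1'=0$. The second shows that $W$ does not depend on $t$, so that $\hat\xi_1'=0$ by \eqref{B}. This is a contradiction.
\end{proof}

\subsection{Resolvent estimates - Proofs of Theorems \ref{Thm1} and \ref{Thm2}}
Let $0\leq\gamma=c\beta<\mu_0$. We have
\[
\cL(\dot n,\dot u)=-\partial_\tau(\dot n,\dot u)-\big(\dot n\,\partial_xu_c+\partial_x(n_c\dot u),\ \dot u\,\partial_xu_c+\partial_x\dot\phi\big).
\]
The last term is bounded on $X_\beta$, so $\cL$ generates a $C_0$-group. Let $\cL_\infty$ be the operator in the variable $\tau$ obtained by replacing all coefficients by their limits. The coefficients converge at infinity, so Rellich's theorem shows that $\cL-\cL_\infty$ is compact from the domain into $X_\beta$.

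By the Fourier transform, the spectrum of $\cL_\infty$ consists of those $\lambda$ for which \eqref{disp} has a root with $\oRe\kappa=\gamma$. Therefore $\lambda-\cL$ is Fredholm of index zero off this set, and is not Fredholm on it.

\begin{proof}[Proof of Theorem \ref{Thm1}]
For $\gamma=0$ the above set is $i\R$. By Proposition \ref{Prop2}, $\lambda-\cL$ is injective, and hence invertible, when $\oRe\lambda>0$. The reflection $x\mapsto-x$ conjugates $\cL$ to $-\cL$, which covers $\oRe\lambda<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
For $\beta>0$, the map $(\dot n,\dot u)\mapsto(\dot n,\partial_x\dot u)$ is an isomorphism of $X_\beta$ onto $(L^2_\beta)^2$. In these variables $\cL=-\partial_\tau+\mathbb M(\tau)+\mathcal K$, where
\[
\mathbb M=\begin{pmatrix}-\partial_xu_c&-n_c\\1&-2\partial_xu_c\end{pmatrix},\qquad
\mathcal K\begin{pmatrix}\dot n\\\partial_x\dot u\end{pmatrix}=-\begin{pmatrix}\dot u\,\partial_xn_c\\\dot u\,\partial_x^2u_c+\rho\dot\phi\end{pmatrix}.
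\]
The operator $\mathcal K$ is bounded from $(L^2_\beta)^2$ to $(H^1_\beta)^2$. The symmetric part of $\mathbb M$ is integrable, so the propagator of $Y'=\mathbb MY$ is uniformly bounded. Consequently
\[
R_0(\lambda):=(\lambda+\partial_\tau-\mathbb M)^{-1}
\]
exists and is uniformly bounded for $\oRe\lambda\geq-\gamma/2$. The identity
\[
\lambda R_0\mathcal K=\mathcal K+R_0(\mathbb M-\partial_\tau)\mathcal K
\]
gives $\|R_0\mathcal K\|\leq C/|\lambda|$. By a Neumann series, $(\lambda-\cL)^{-1}$ is uniformly bounded for $\oRe\lambda\geq-\gamma/2$ and $|\lambda|$ large.

By Lemma \ref{LemDisp} and the analytic Fredholm theorem, there is $\nu_0>0$ such that the spectrum in $\{\oRe\lambda\geq-\nu_0\}$ consists of finitely many eigenvalues of finite multiplicity. Proposition \ref{Prop2} now gives the assertions on the spectrum.

It follows that the resolvent of $\cL$ restricted to the range of $I-\mathcal P_0$ is uniformly bounded on $\{\oRe\lambda\geq0\}$. For a $C_0$-semigroup on a Hilbert space, such a bound implies exponential decay \cite{Pr}. This is \eqref{decay}.
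\end{proof}

\subsection{The isothermal case - Proof of Theorem \ref{Thm3}}
For $\sigma>0$ we keep the definitions of $U,v,\rho,\tau,\xi,\eta$, and put $\vartheta:=\sigma/(mv^2)$. The profile solves
\[
\big((1-\vartheta)U'\big)'=\rho v-1,\qquad\phi=mU(2-U)/2+\sigma\ln v .
\]
For $c\in J$ this is a regular perturbation of \eqref{profile}, because $v$ is bounded away from zero there. So the wave exists for small $\sigma$, decays exponentially at a uniform rate, and depends continuously on $(\sigma,c)$ up to $\sigma=0$, uniformly on $\R$. In place of \eqref{L} we have (see Appendix)
\begin{equation}\label{Lwarm}
D^2\xi-(\vartheta\xi')'=\rho(\eta-\xi)=(\eta'/b)' .
\end{equation}

Suppose that the theorem fails. By reflection, there are $\sigma_i\to0$, $c_i\to c\in J$ and eigenvalues $\lambda_i$ with $\oRe\lambda_i>0$. Fix $\gamma>0$ with $\gamma^2<\min\{m-1,\ m\min v\}$ for the limiting wave. Write $\|\cdot\|$ for the norm of $L^2(e^{-2\gamma\tau}d\tau)$. By Lemma \ref{LemDisp} and the proof of Lemma \ref{LemW}, for large $i$ the eigenfunctions and their derivatives have finite norm.

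\textit{Step 1: the $\lambda_i$ are bounded.} We omit the index $i$. Let
\[
\mathcal E:=|D\xi|^2+\vartheta|\xi'|^2+\rho|\xi|^2,\qquad\mathcal S:=\mathcal E-2\vartheta\oRe(\bar\xi'D\xi).
\]
For large $i$, $\mathcal S$ is comparable to $\mathcal E$. By \eqref{Lwarm},
\[
\mathcal S'+2(\oRe\lambda)\mathcal E=\vartheta'|\xi'|^2+\rho'|\xi|^2+2\rho\oRe(\bar\eta D\xi)\leq C|U'|\mathcal S+C|\eta|\sqrt{\mathcal S},
\]
with $C$ independent of $i$. Gronwall's inequality gives $\sqrt{\mathcal S}\leq C\int_{-\infty}^\tau|\eta|$. Hence $\|D\xi\|+\|\xi\|\leq C\|\eta\|$, and in particular $\eta\neq0$.

By the choice of $\gamma$, the operator $\rho-\partial_\tau b^{-1}\partial_\tau$ is uniformly coercive in the weighted space. It maps $\lambda\eta$ to $\rho\lambda\xi=\rho D\xi-\rho\xi'$. Therefore
\[
|\lambda|\,\|\eta\|\leq C\big(\|D\xi\|+\|\xi\|\big)\leq C\|\eta\| .
\]

\textit{Step 2: passage to the limit.} Along a subsequence, $\lambda_i\to\lambda_*$ with $\oRe\lambda_*\geq0$. Consider the pencil $\partial_\tau-\mathbb A(\tau,\lambda)$ of Section 2.2, acting from weighted $H^1$ to weighted $L^2$. It is affine in $\lambda$ and norm-continuous in $(\sigma,c)$ up to $\sigma=0$. By Lemma \ref{LemDisp} it is Fredholm of index zero near $\lambda_*$. Its Jordan chains are those of $\cL$.

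We use the operator Rouch\'e theorem \cite{GS}: if an analytic Fredholm family is invertible on the boundary of a disc, then its total algebraic multiplicity in the disc is unchanged by small analytic perturbations. By Theorem \ref{Thm2}, the multiplicity in a small disc about $\lambda_*$ is therefore, for large $i$, equal to $0$ if $\lambda_*\neq0$ and to $2$ if $\lambda_*=0$.

The first case is impossible, because the disc contains $\lambda_i$. In the second case, the modes \eqref{modes} and $\lambda_i\neq0$ give multiplicity at least three, which is also impossible. \qed

\section{Appendix}
\subsection{Derivation of \eqref{L} and \eqref{Lwarm}}
Here $D=\partial_t+(u_c-c)\partial_x$ and $\dot n=-\partial_x(n_c\xi)$. Integrating the first equation of \eqref{lin} from $+\infty$ gives $D\xi=\dot u+\xi\partial_xu_c$. We apply $D$ once more, and use the second equation of \eqref{lin} together with
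\[
\partial_x\big((u_c-c)\partial_xu_c\big)=n_c-\rho-\sigma\partial_x^2\ln n_c .
\]
The result is
\[
D^2\xi=-\partial_x\dot\phi+(n_c-\rho)\xi+\frac\sigma{n_c}\partial_x(n_c\partial_x\xi)=\rho(\eta-\xi)+(\vartheta\xi')' .
\]
The third equation of \eqref{lin} says that $\partial_x(\rho\eta)=-\rho\dot\phi$. Differentiating $\rho\partial_x\eta=-\rho\dot\phi-\rho\eta\,\partial_x\phi$ gives $\partial_x(\rho\partial_x\eta)=\rho n_c(\eta-\xi)$. Since $\partial_x=-(n_c/c)\partial_\tau$, this is $(\eta'/b)'=\rho(\eta-\xi)$.

\subsection{Derivation of \eqref{T} from \eqref{fact}}
Since $h=-g\mu'$ and $f\mu+h'=\mu$, for any $F$ we have
\[
\cB(\mu F)=\mu F+hF'-(g\mu F')',\qquad\mu\,\cB F=\mu F-(g\mu F'+hF)' .
\]
With $w=P'=DQ$, it follows that $\cB(D+\mu)k=\mu k+G$, where
\[
G=fP+hQ-(gw+g\mu Q)',\qquad\mu G=\mu P-(g\mu w+hP+g\mu^2Q)' .
\]
Both sides of \eqref{fact} contain the term $(\mu'-\mu^2)k$. After cancelling it we are left with $DG-\mu G+\mu P=Q'$, that is,
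\[
D(fP+hQ)=\big(D(gw+g\mu Q)+Q-g\mu w-hP-g\mu^2Q\big)' .
\]
As $D(g\mu Q)=g\mu w+(g\mu)'Q$, this is \eqref{T}.

\subsection{Derivation of \eqref{id1}--\eqref{id3}}
The second equation in \eqref{profile} gives $Uy=2/m-2g$. The first gives
\[
h=y-\frac{\rho v-1}{\rho-1}=y-1+g+U .
\]
Substituting $g=U/\phi-U/2+U\ell$, we obtain \eqref{id1}. Then \eqref{id2} follows from the definitions and $\phi_U=mv$.

For \eqref{id3}, note that $Ug_U/g=1-mv(g+U)=U-mUv(1-y/2)$. Hence
\[
g'\mu=\frac{yUg_U}g=Uy-\Big(\frac\phi2-\frac{mU^2}4\Big)y(2-y).
\]
We also have $s=1-y-h+g'\mu$ and $\delta=y-h+U-Uy/2$. So $r=U-Uy/2-3h+j+g'\mu$. Inserting \eqref{id1}, \eqref{id2} and $y(2-y)=1-(U/\phi+2\ell)^2$, we find
\begin{align*}
r-\frac m4U^2y(2-y)&=U+\frac{Uy}2-3h+j-\frac\phi2y(2-y)\\
&=(8-2U)\ell-2v\phi\ell_1-\frac\phi2+2\phi\ell^2 .
\end{align*}
Finally, $\ell$ solves the Riccati equation $\phi\ell_1=\phi/4-\phi\ell^2-2\ell$. So the last expression equals $2(2-U)(\ell-\phi\ell_1)$.

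\end{document}
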